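\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\title[Holomorphic convexity of fiber bundles]{Holomorphic convexity of bounded symmetric domain bundles over compact K\"ahler manifolds}
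\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Diederich and Ohsawa, Seo proved that a bundle of bounded symmetric domains over a compact K\"ahler manifold is weakly 1-complete if its monodromy is reductive. In this paper we study the Levi problem for these bundles. We prove that such a bundle is holomorphically convex modulo a proper analytic subset if and only if the rank of its Higgs field equals the dimension of its Shafarevich variety. For an irreducible fiber and Zariski dense monodromy we show that this always happens, apart from one explicitly described case in which every holomorphic function is constant. The proof rests on an extension of Mok's factorization theorem for harmonic maps to non-discrete monodromy. We also determine which ball bundles with Zariski dense monodromy are holomorphically convex.
\end{abstract}

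\maketitle

\section{Introduction}

We call a connected complex manifold $Y$ {\it generically holomorphically convex} if there is an analytic subset $A\subsetneq Y$ with the following property: for every sequence $\{p_j\}\subset Y\setminus A$ without accumulation points in $Y$, some $F\in\cO(Y)$ satisfies $|F(p_j)|\to\infty$ (cf. \cite{BO}). For $A=\emptyset$ this is equivalent to holomorphic convexity. The Levi problem asks when such functions can be produced from a plurisubharmonic (psh) exhaustion function. Some condition is needed, since a noncompact weakly 1-complete manifold may have only constant holomorphic functions.

Throughout the paper $(M,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, with universal cover $\widetilde M$ and fundamental group $\Gamma$. Let $\Omega$ be a bounded symmetric domain of dimension $N$, let $\rho\colon\Gamma\to\Aut(\Omega)$ be a homomorphism, and let $\pi\colon E=M\times_\rho\Omega\to M$ be the associated bundle. Suppose that $\rho$ is reductive, i.e. that its image has reductive Zariski closure. Then there is an equivariant harmonic map $f\colon\widetilde M\to\Omega$, and we consider two integers.
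\begin{itemize}
\item The {\it Higgs rank} $r(\rho)$ is the maximal complex rank of the Higgs field $\theta=df|_{T^{1,0}}\colon T^{1,0}\widetilde M\to f^*T\Omega\otimes_{\mathbb R}\C$.
\item The {\it Shafarevich dimension} $d(\rho)$ is the codimension of the largest irreducible subvariety through a very general point of $M$ on whose normalization $\rho$ has finite image.
\end{itemize}
One always has $r(\rho)\le d(\rho)$. Our main result is as follows.

\begin{theorem}\label{main1}
Let $E=M\times_\rho\Omega$ be a bounded symmetric domain bundle over a compact K\"ahler manifold, with $\rho$ reductive. The following are equivalent.
\begin{enumerate}
\item $E$ is generically holomorphically convex.
\item There are $d(\rho)+N$ holomorphic functions on $E$ whose differentials are independent at some point.
\item $r(\rho)=d(\rho)$.
\end{enumerate}
\end{theorem}

The number in (2) is the largest one that the maximum principle allows. Condition (1) implies that $E$ is a domain of holomorphy in the bundle $M\times_\rho\widehat\Omega$ of compact duals, in the sense that one holomorphic function is unbounded near every boundary point.

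We say that $\rho$ is {\it Zariski dense} if the real Zariski closure of its image contains the identity component of the ambient group. In this case condition (3) fails only in a very special situation.

\begin{theorem}\label{main2}
Let $\Omega$ be irreducible and $\rho$ Zariski dense. Then either $E$ is generically holomorphically convex or $\cO(E)=\C$. The second case occurs if and only if $d(\rho)>N$ and there is an equivariant holomorphic or antiholomorphic map $\widetilde M\to\Omega$ which is a submersion at some point. In that case the closure of $\rho(\Gamma)$ contains the identity component of $\Aut(\Omega)$.
\end{theorem}

The second case occurs, for example, when $M$ is the quotient of $\Omega\times\Omega$ by an irreducible cocompact lattice and $\rho$ is the projection to one factor. In the first case the set $A$ cannot be removed in higher rank (Proposition \ref{diagonal}). For the unit ball $\B^N$ we can say exactly when it can be. For an irreducible analytic set $Z\subset M$, let $\rho_Z$ be the pull-back of $\rho$ to a K\"ahler desingularization of $Z$.

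\begin{theorem}\label{ball}
Let $\Omega=\B^N$ and let $\rho$ be Zariski dense. Then $E$ is holomorphically convex if and only if $r(\rho_Z)=d(\rho_Z)$ for every irreducible analytic set $Z\subset M$. This is the case whenever $f$ is neither holomorphic nor antiholomorphic. If $N=1$, then $E$ is holomorphically convex when $d(\rho)=1$, and $\cO(E)=\C$ otherwise.
\end{theorem}

Let us describe earlier work. Diederich and Ohsawa \cite{DO} used harmonic sections to show that disc bundles over compact K\"ahler manifolds are weakly 1-complete. Seo \cite{Seo} obtained the same conclusion for all $\Omega$ when $\rho$ is reductive. Over compact Riemann surfaces, Steinness and 1-convexity were studied in \cite{DO,Ba} for the disc, and by Adachi--Lee--Seo \cite{ALS} and Takakura \cite{Ta} for the ball. Takakura also characterized the Stein ball bundles with reductive monodromy over bases of higher dimension. Adachi \cite{Adachi} and Lee--Seo \cite{LS1,LS2} constructed holomorphic functions from symmetric differentials on bundles related to ball quotients, while Deng--Forn\ae ss \cite{DF} gave examples without nonconstant holomorphic functions. The bundles in Theorems \ref{main1} and \ref{main2} are in general not 1-convex, and in higher rank the Levi forms of all psh functions may degenerate along a noncompact set.

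Theorems \ref{main1}--\ref{ball} all depend on the following result about harmonic maps, whose target need not be Hermitian.

\begin{theorem}\label{factorization}
Let $X$ be an irreducible symmetric space of noncompact type and $G$ the identity component of its isometry group. Let $\rho\colon\Gamma\to G$ be Zariski dense, with equivariant harmonic map $f\colon\widetilde M\to X$. If $r(\rho)<d(\rho)$, then $X$ is Hermitian, $f$ is holomorphic or antiholomorphic, $r(\rho)=\dim_\C X$, and $\rho(\Gamma)$ is dense in $G$.
\end{theorem}

For discrete $\rho(\Gamma)$ the equality $r(\rho)=d(\rho)$ is essentially Mok's factorization theorem \cite{Mok92}. For real hyperbolic $X$ the alternative goes back to Corlette--Simpson \cite{CS} and Delzant--Py \cite{DelPy}. Related results are Zuo's factorization of nonrigid representations \cite{Zuo}, the Ax--Schanuel theorem for integral variations of Hodge structure \cite{BT}, and the structure theorem of Claudon--Touzet \cite{ClT} for regular transversely K\"ahler foliations.

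The proof of Theorem \ref{factorization} is given in Section \ref{dense}. The kernel of $\theta$ is a singular foliation with a transverse K\"ahler metric. From Molino's theory \cite{Mol}, which also underlies \cite{ClT}, we borrow the idea that a leaf which is not closed produces a transverse Killing field. Zariski density forces the Lie algebra of these fields to be zero or the whole Lie algebra of $G$. If it is zero, a volume estimate shows that almost every leaf has analytic closure. In Section \ref{weights} we construct a singular psh function on $E$ whose Levi form dominates $|\theta|^2$ uniformly, up to the boundary. In Section \ref{reductive} we use it as a weight in Nadel's vanishing theorem. Non-reductive monodromy is not treated in this paper.

\section{Preliminaries}

We identify a real $(1,1)$-form $\sqrt{-1}\sum h_{j\bar k}\,dz_j\wedge d\bar z_k$ with the Hermitian form $\sum h_{j\bar k}\xi_j\bar\xi_k$. Riemannian metrics are extended to Hermitian metrics on complexified tangent spaces. The K\"ahler form $\omega_\Omega$ of the Bergman metric is invariant, so it defines a closed semipositive form on $E$, denoted by the same symbol. Then $\omega_E=\pi^*\omega+\omega_\Omega$ is a K\"ahler form on $E$. It is locally a product, and so its Ricci curvature is bounded.

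\subsection{Harmonic maps}
Let $X$ be a symmetric space of noncompact type, $G$ the identity component of its isometry group, and $\fg$ the Lie algebra of $G$. For $a\in\fg$ let $a_X$ be the corresponding Killing field. For $p\in X$ let $\fg=\fk_p+\fm_p$ be the Cartan decomposition, and identify $T_pX$ with $\fm_p$. If $X$ is Hermitian, then $\fm_p^\C=\fm_p^++\fm_p^-$, where $\fm_p^+=T_p^{1,0}X$ and its conjugate $\fm_p^-$ are abelian.

The differential of a map $f\colon\widetilde M\to X$ is thus a $\fg$-valued form $df=\theta+\bar\theta$, with $\theta$ of type $(1,0)$. A section $s$ of $f^*T^\C X$ is a $\fg^\C$-valued function, and the Levi-Civita connection satisfies
\begin{equation}\label{connection}
ds=\nabla s+[df,s].
\end{equation}

\begin{theorem}[Corlette \cite{Co}, Siu \cite{Siu}, Sampson \cite{Sa}; see also \cite{CT}]
An isometric action $\rho$ of $\Gamma$ on $X$ admits an equivariant harmonic map $f\colon\widetilde M\to X$ if and only if it is reductive. Such a map is pluriharmonic and real analytic, and
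\begin{equation}\label{sampson}
d^\nabla\theta=0,\qquad[\theta(\xi),\theta(\eta)]=0\quad\text{for }\xi,\eta\in T^{1,0}_x\widetilde M.
\end{equation}
The operator $\nabla^{0,1}$ is a holomorphic structure on $f^*T^\C X$ for which $\theta$ is holomorphic.
\end{theorem}

By pluriharmonicity, for a smooth function $b$ on $X$ the Levi form of $b\circ f$ at $\xi$ is $\Hess b\,(\theta(\xi),\overline{\theta(\xi)})$. By \eqref{sampson}, $\alpha(\xi)=|\theta(\xi)|^2$ is a closed semipositive $(1,1)$-form on $M$. If $X$ is Hermitian we write $\theta=\theta^++\theta^-$ according to $\fm^++\fm^-$. This splitting is parallel. Hence $d^\nabla\theta^\pm=0$, and $\alpha=\alpha^++\alpha^-$ with closed forms $\alpha^\pm=|\theta^\pm|^2$. The map $f$ is holomorphic if and only if $\theta^-=0$.

\begin{lemma}\label{basic}
Let $\sigma=\theta$, or let $X$ be Hermitian and $\sigma=\theta^-$. On the Zariski open set where $\sigma$ has maximal rank, $\ker\sigma$ is a holomorphic foliation. The $\fg^\C$-valued form $\sigma$ and the $(1,1)$-form $|\sigma|^2$ are locally pulled back from the space of plaques, on which $|\sigma|^2$ is a real analytic K\"ahler form.
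\end{lemma}

\begin{proof}
The kernel is involutive since $d^\nabla\sigma=0$. The form $|\sigma|^2$ is closed and has the same kernel, so it descends. By \eqref{connection},
\[
d\sigma(u,v)=[df(u),\sigma(v)]-[df(v),\sigma(u)].
\]
We must show that this vanishes for $u=\xi$ and $u=\bar\xi$, where $\sigma(\xi)=0$. This is clear for $\sigma=\theta$. If $\sigma=\theta^-$, then $\theta(\xi)\in\fm^+$. Hence $[\theta(\xi),\theta^-(v)]=[\theta(\xi),\theta(v)]=0$, and $\overline{\theta(\xi)}\in\fm^-$ also commutes with $\theta^-(v)$.
\end{proof}

We denote the foliation $\ker\theta$ by $\cF$. We write $M^\circ\subset M$ for the set where $\theta$ has its maximal rank $r=r(\rho)$, and $\widetilde M^\circ$ for its preimage in $\widetilde M$, which is connected. The map $f$ is constant on the leaves in $\widetilde M^\circ$.

Since $X$ has nonpositive curvature, the second variation formula gives
\begin{equation}\label{hessian}
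\Hess\big(\tfrac12\dist^2\big)\big((u,v),(u,v)\big)\ge\int_0^1|J'(t)|^2dt\ge|u-Pv|^2
\end{equation}
on $X\times X$. Here $J$ is the Jacobi field with end values $u,v$ along the connecting geodesic, and $P$ is the parallel transport. If $f_1,f_2$ are two equivariant harmonic maps, then $\dist(f_1,f_2)^2$ is psh on $M$ and hence constant, and \eqref{hessian} gives $\theta_1=P\theta_2$. Therefore $\alpha$, $\alpha^\pm$ and $r(\rho)$ depend only on $\rho$.

The next lemma is a quantitative variant of the main theorem of \cite{Seo}.

\begin{lemma}\label{exhaustion}
Let $X=\Omega$. Then $\varphi([x,w])=\frac12\dist(f(x),w)^2$ is a smooth exhaustion function of $E$, whose Levi form at $(\xi,\eta)$ is at least $|\theta^-(\xi)|^2+|\theta^+(\xi)-P\eta|^2$. In particular
\begin{equation}\label{levi}
\ddb\varphi\ge\pi^*\alpha^-,\qquad\ddb\varphi\ge\tfrac12\omega_\Omega-\pi^*\alpha.
\end{equation}
\end{lemma}

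\begin{proof}
The map $(x,w)\mapsto(f(x),w)$ is pluriharmonic, so by \eqref{hessian} the Levi form is at least $|\theta(\xi)-P\eta|^2$. Now use that $P\eta\in\fm^+$, and that $|u-v|^2\ge\frac12|v|^2-|u|^2$.
\end{proof}

\subsection{The Shafarevich map}
A point is called very general if it lies outside a suitable countable union of proper analytic subsets.

\begin{theorem}[Campana \cite{Ca}, Koll\'ar \cite{Ko}; see {\cite[\S2]{CCE}}]\label{shafarevich}
There is an almost holomorphic map $s\colon M\dashrightarrow S$ with connected fibers onto a compact K\"ahler manifold with the following properties.
\begin{enumerate}
\item Let $Z$ be a compact irreducible normal space and $Z\to M$ a holomorphic map whose image contains a very general point. Then the image lies in a fiber of $s$ if and only if $\rho(\pi_1(Z))$ is finite.
\item If $\rho(\Gamma)$ is torsion free, there is a K\"ahler modification $\mu\colon M'\to M$ such that $s'=s\circ\mu$ is holomorphic and $\rho=\rho_S\circ s'_*$ for a representation $\rho_S$ of $\pi_1(S)$ with the same image as $\rho$.
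\end{enumerate}
\end{theorem}

Thus $d(\rho)=\dim S$. Neither $r(\rho)$ nor $d(\rho)$ changes under pull-back by a surjective holomorphic map of compact K\"ahler manifolds. By Selberg's lemma, $\rho(\Gamma)$ becomes torsion free on a finite unramified cover. In the situation of (2), the uniqueness noted above gives
\begin{equation}\label{descent}
\mu^*\alpha=s'^*\alpha_S,\qquad\mu^*\alpha^\pm=s'^*\alpha_S^\pm,
\end{equation}
where $\alpha_S,\alpha_S^\pm$ are the forms of $\rho_S$. In particular $r(\rho)=r(\rho_S)\le d(\rho)$.

\subsection{Weights}
By a {\it weight} on a connected complex manifold we mean a quasi-psh function which is smooth outside a proper analytic subset. We shall use the following two theorems.

\begin{theorem}[Demailly--P\u aun \cite{DP}]\label{DP}
Let $\beta$ be a smooth closed semipositive $(1,1)$-form on $M$ which is positive definite at some point. Then there are $C>0$ and a weight $u$ on $M$ with $C\beta+\ddb u\ge\omega$.
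\end{theorem}

\begin{theorem}[Nadel, Demailly {\cite[Theorem 5.11]{De}}]\label{nadel}
Let $(Y,\omega_Y)$ be a weakly 1-complete K\"ahler manifold and $\Phi$ a quasi-psh function with $\ddb\Phi+\Ric(\omega_Y)\ge\omega_Y$. Then $H^1(Y,\mathcal I(\Phi))=0$, where $\mathcal I(\Phi)$ is the sheaf of holomorphic germs $g$ such that $|g|^2e^{-\Phi}$ is locally integrable.
\end{theorem}

\section{When $\rho$ is Zariski dense}\label{dense}

In this section $X$ is a symmetric space of noncompact type, possibly reducible, and $\rho\colon\Gamma\to G$ is Zariski dense. Every $\Ad\rho(\Gamma)$-invariant subspace of $\fg$ or $\fg^\C$ is then an ideal.

\begin{lemma}\label{span}
The values of $df$ on any nonempty open set $U\subset\widetilde M$ span $\fg$. If $g\in G$ fixes $f(U)$ pointwise, then $g=1$.
\end{lemma}

\begin{proof}
By real analyticity the span does not depend on $U$. It is therefore invariant, and hence an ideal. If it missed a simple factor, the corresponding component of $f$ would be constant, and $\Gamma$ would fix a point in that factor of $X$. This contradicts Zariski density. If $g\circ f=f$ on $U$, then $\Ad g$ fixes the values of $df$ on $U$, so $g=1$.
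\end{proof}

\subsection{Transverse symmetries}
By a {\it transversal} we mean a small $r$-dimensional complex ball $Y\subset\widetilde M^\circ$ which is a cross-section of a flow box of $\cF$ that embeds in $M$. We give $Y$ the K\"ahler metric $\alpha$.

\begin{definition}
An {\it infinitesimal symmetry} at $y\in Y$ is a pair $(v,a)$, where $v$ is a germ at $y$ of a real vector field on $Y$ with holomorphic flow, $a\in\fg$, and $df(v)=a_X\circ f$.
\end{definition}

The flow $h_t$ of $v$ satisfies $f\circ h_t=\exp(ta)\circ f$. Hence it preserves $\alpha$, and $v$ is a Killing field.

\begin{lemma}\label{symmetry}
If $(v,0)$ is an infinitesimal symmetry, then $v=0$. The set $\mathfrak n$ of those $a\in\fg$ which occur in infinitesimal symmetries at $y$ is independent of $y\in\widetilde M^\circ$ and is an ideal of $\fg$.
\end{lemma}

\begin{proof}
Write $v=\zeta+\bar\zeta$ with $\zeta$ holomorphic, and suppose that $df(v)=0$. Then $s=\sqrt{-1}\,\theta(\zeta)$ is real. We have $\nabla^{0,1}s=0$, and $[\theta,s]=0$ by \eqref{sampson}. Taking conjugates we obtain $\nabla s=0$ and $[df,s]=0$. By \eqref{connection}, $s$ is a constant element of $\fg$, and by Lemma \ref{span} it is central. Hence $s=0$, and $\zeta=0$ since $\theta$ is injective on $T^{1,0}Y$.

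By Nomizu's theorem \cite{No}, a germ of a Killing field on a simply connected real analytic Riemannian manifold extends to the whole manifold. Thus the field $v$ of any infinitesimal symmetry extends to $Y$. Its holomorphy and the equation $df(v)=a_X\circ f$ persist by analytic continuation. So the subspace $\mathfrak n$ is locally constant, and hence constant, on $\widetilde M^\circ$. By equivariance it is $\Ad\rho(\Gamma)$-invariant.
\end{proof}

We call a real analytic function $F$ on $\widetilde M\times X$ a {\it first integral} if it is $\Gamma$-invariant and each $F(\cdot,w)$ is constant on the leaves of $\cF$.

\begin{proposition}\label{recurrence}
If $r(\rho)<d(\rho)$, then there is an infinitesimal symmetry $(v,a)$ with $a\ne0$ such that
\begin{enumerate}
\item $a$ belongs to the Lie algebra of the closure of $\rho(\Gamma)$ in $G$;
\item the vector field $(v,a_X)$ on $Y\times X$ annihilates every first integral.
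\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: return maps.}
Let $Y$ be a transversal through a point $y_0$, and let $B_t\subset Y$ be the geodesic ball of radius $t$ about $y_0$. Choose $\epsilon>0$ so that $\overline{B_\epsilon}$ is compact and the exponential map at each of its points is a diffeomorphism on the ball of radius $10\epsilon$.

Suppose that $y,y'\in B_\epsilon$ and $\gamma\in\Gamma$, and that a path in a leaf joins $\gamma y$ to $y'$. Applying $\gamma$ and then the holonomy along the path, we obtain a germ of a holomorphic isometry $h\colon(Y,y)\to(Y,y')$. With $g=\rho(\gamma)$ we have
\begin{equation}\label{return}
f\circ h=g\circ f,\qquad F(h(z),gw)=F(z,w)
\end{equation}
for every first integral $F$. The formula $h=\exp_{y'}\circ\, dh_y\circ\exp_y^{-1}$ extends $h$ to a real analytic diffeomorphism between the balls of radius $10\epsilon$ about $y$ and $y'$. By analytic continuation this extension is a holomorphic isometry satisfying \eqref{return}. Let $\mathcal H$ be the set of the restrictions to $B_{5\epsilon}$ of all these extensions. By Lemma \ref{span}, $h\in\mathcal H$ determines $g$.

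{\bf Step 2: $\mathcal H$ is infinite for some $y_0$.}
Suppose that it is finite for every $y_0$. If $\mathcal H$ has $C$ elements, then a leaf $L$ of $\cF$ in $M^\circ$ meets $B_\epsilon$ in at most $C$ points. If $L$ does meet $B_\epsilon$, then $\rho(\pi_1(L))$ has at most $C$ elements. As $y_0$ is arbitrary, every leaf is a closed submanifold of $M^\circ$ with finite monodromy.

We claim that the leaf $L_y$ through $y$ has finite volume for almost every $y\in B_\epsilon$. Cover $M^\circ$ by a locally finite family of flow boxes $P_i\times Y_i$, take a subordinate partition of unity $\{\chi_i\}$, and put $V_i(t)=\int_{P_i\times\{t\}}\chi_i\,\omega^{n-r}$. The set of pairs $(y,t)\in B_\epsilon\times Y_i$ lying on a common leaf is a countable union of graphs of holonomy maps. Hence it is a countable disjoint union of graphs of Borel injections that preserve the measure $\alpha^r$. Changing variables on each graph gives
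\begin{align*}
\int_{B_\epsilon}\Big(\int_{L_y}\omega^{n-r}\Big)\alpha^r(y)
&=\sum_i\int_{Y_i}\#(L_t\cap B_\epsilon)\,V_i(t)\,\alpha^r(t)\\
&\le C\int_M\alpha^r\wedge\omega^{n-r}<\infty,
\end{align*}
which proves the claim.

By Fubini's theorem some leaf $L$ of finite volume contains a very general point of $M$. By Bishop's extension theorem \cite{Bi}, its closure is an irreducible analytic subset of $M$ of dimension $n-r$. The leaf $L$ is Zariski open in the normalization $Z$ of this closure, so $\pi_1(L)\to\pi_1(Z)$ is onto and $\rho(\pi_1(Z))$ is finite. Theorem \ref{shafarevich} gives $n-r\le n-d(\rho)$, contrary to the assumption.

{\bf Step 3: passing to the limit.}
Take $y_0$ with $\mathcal H$ infinite. Choose distinct $h_j\in\mathcal H$ for which the data $(y,y',dh_y)$ converge. The holomorphic isometries $k_j=h_{j+1}^{-1}\circ h_j$ are defined on $B_\epsilon$, differ from the identity, and converge to it. They satisfy \eqref{return} with certain $g_j\in\rho(\Gamma)$. Since $g_jf(y_0)\to f(y_0)$, the sequence $\{g_j\}$ is bounded. Each of its limit points fixes $f(B_\epsilon)$ pointwise, so $g_j\to1$ by Lemma \ref{span}.

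In holomorphic coordinates on $Y$ put
\[
t_j=|k_j(y_0)-y_0|+|(dk_j)_{y_0}-I|+|\log g_j|.
\]
We have $k_j=\exp_{k_j(y_0)}\circ\,(dk_j)_{y_0}\circ\exp_{y_0}^{-1}$, and the right hand side depends smoothly on the 1-jet of $k_j$ at $y_0$. Hence $t_j>0$, $t_j\to0$, and the holomorphic maps $(k_j-\mathrm{id})/t_j$ are uniformly bounded near $y_0$. Along a subsequence,
\[
(k_j-\mathrm{id})/t_j\to v,\qquad(\log g_j)/t_j\to a,
\]
and $(v,a)\ne(0,0)$ by the choice of $t_j$. Taking difference quotients in \eqref{return}, we see that $(v,a)$ is an infinitesimal symmetry satisfying (2). By Lemma \ref{symmetry}, $a\ne0$. Finally $\exp(ta)=\lim g_j^{\lfloor t/t_j\rfloor}$ for every real $t$, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{factorization}]
Here $\fg$ is simple. By Proposition \ref{recurrence}, both $\mathfrak n$ and the Lie algebra of the closure of $\rho(\Gamma)$ are nonzero ideals. Hence $\rho(\Gamma)$ is dense and $\mathfrak n=\fg$.

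Let $y$ be a point of a transversal $Y$, and put $p=f(y)$ and $\mathfrak a=\theta(T_y^{1,0}Y)$. Since $\mathfrak n=\fg$, the map $df\colon T_yY\to T_pX$ is onto, i.e. $\mathfrak a+\bar{\mathfrak a}=\fm_p^\C$. By \eqref{sampson}, $\mathfrak a\cap\bar{\mathfrak a}$ commutes with $\mathfrak a+\bar{\mathfrak a}$, which generates $\fg^\C$. So $\mathfrak a\cap\bar{\mathfrak a}=0$, and $f|_Y$ is a local diffeomorphism.

It carries the complex structure of $Y$ to a complex structure near $p$ which is preserved by the flows of all the fields $a_X$. At $p$ this structure commutes with the isotropy representation. An irreducible symmetric space has such a structure only if it is Hermitian, and the structure is then unique up to sign. Thus $r(\rho)=\dim_\C X$, and $\theta^-$ or $\theta^+$ vanishes on an open set, and hence everywhere.
\end{proof}

\subsection{The rank of $\overline\partial f$}

\begin{proposition}\label{minus}
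Suppose that $X$ is irreducible and Hermitian and that $f$ is not holomorphic. Then the maximal rank of $\theta^-$ is $r(\rho)$.
\end{proposition}

\begin{proof}
Let $k\ge1$ be the maximal rank of $\theta^-$. Clearly $k\le r$, so we may assume that $k<n$. Let $M^-\subset M$ be the set where this rank is attained, and let $\mathcal G=\ker\theta^-$. Let $D$ be the Levi-Civita connection of $\alpha^-$ on the local spaces of plaques of $\mathcal G$. By Lemma \ref{basic} the tensors $D^j\theta^-$, with values in the fixed vector space $\fg^\C$, are defined on these spaces. Fix an integer $l$. For $x\in\widetilde M$ over $M^-$, let $e_i(x)\in\fg^\C$ be the components of $\theta^-,D\theta^-,\dots,D^l\theta^-$ in an orthonormal frame. They are not all zero.

The values of $\theta^-$ on an open set span a nonzero ideal of $\fg^\C$, as in Lemma \ref{span}. Since $X$ is Hermitian, $\fg^\C$ is simple. By real analyticity we may therefore choose $l$ so that the $e_i(x)$ span $\fg^\C$ for all $x$ in a nonempty open set $U$.

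For $p\in X$ let $|\cdot|_p$ be the Hermitian norm on $\fg^\C$ given by the Killing form and the Cartan involution at $p$. Define
\[
b_x(p)=\log\sum_i|e_i(x)|_p^2.
\]
This function does not depend on the frame and does not change when $x$ moves along a leaf of $\mathcal G$. It satisfies $b_{\gamma x}(\rho(\gamma)p)=b_x(p)$. For $a\in\fm_p$ the operator $\ad a$ is self-adjoint for $|\cdot|_p$, and so
\[
b_x(\exp(ta)p)=\log\sum_\lambda c_\lambda e^{-2\lambda t},\qquad c_\lambda\ge0,
\]
where $\lambda$ runs over the eigenvalues of $\ad a$. Hence $b_x$ is convex, and its gradient is bounded independently of $x$. If $x\in U$, all the $c_\lambda$ are positive. As $\ad a$ is not a scalar for $a\ne0$, $\Hess b_x$ is then positive definite.

The function $u(x)=b_x(f(x))$ descends to a smooth function on $M^-$. Its derivatives along $\mathcal G$ are bounded, and its Levi form at $\xi\in\ker\theta^-$ is
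\begin{equation}\label{leafwise}
\Hess b_x\big(\theta(\xi),\overline{\theta(\xi)}\big)\ge0.
\end{equation}
The form $T=(\alpha^-)^k\wedge\omega^{n-k-1}$ is smooth and closed on $M$, and its product with any 1-form that vanishes on $\mathcal G$ is zero. Therefore $\overline\partial u\wedge T$ is bounded, and $\ddb u\wedge T$ is a positive volume form on $M^-$ times the trace of \eqref{leafwise}.

The $\epsilon$-neighborhood of the analytic set $M\setminus M^-$ has volume $O(\epsilon^2)$. So there are cut-off functions $\chi_\epsilon\in C_c^\infty(M^-)$ with $0\le\chi_\epsilon\le1$, $\chi_\epsilon\to1$ and $\int_M|d\chi_\epsilon|\,\omega^n\to0$. By Stokes' theorem,
\[
\int_M\chi_\epsilon\,\ddb u\wedge T=-\sqrt{-1}\int_M\partial\chi_\epsilon\wedge\overline\partial u\wedge T\longrightarrow0.
\]
Thus \eqref{leafwise} vanishes identically. On $U$ this means that $\ker\theta^-\subset\ker\theta$, so $r\le k$.
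\end{proof}

\section{Plurisubharmonic weights on $E$}\label{weights}

We return to a reductive representation $\rho\colon\Gamma\to\Aut(\Omega)$, where $\Omega$ may be reducible. Now $G$ is the identity component of $\Aut(\Omega)$. Let $H$ be the identity component, as a Lie group, of the Zariski closure of $\rho(\Gamma)$. By Mostow's theorem \cite{Mos}, $H$ is stable under a Cartan involution. It therefore has a totally geodesic orbit
\[
X_H=X_0\times X_1\times\dots\times X_k\subset\Omega.
\]
Here $X_0$ is a Euclidean space on which $H$ acts by translations, and $X_1,\dots,X_k$ are the symmetric spaces of the noncompact simple ideals $\mathfrak h_1,\dots,\mathfrak h_k$ of the Lie algebra of $H$.

We say that $\rho$ is {\it normalized} if $\rho(\Gamma)\subset H$, and if $\rho$ and the induced actions $\rho_i$ on the $X_i$ have torsion free images. This depends only on $\rho(\Gamma)$ and can be achieved on a finite unramified cover. For $i\ge1$ the representation $\rho_i$ is then Zariski dense. We take $f=(f_0,\dots,f_k)$ with $f_i\colon\widetilde M\to X_i$ equivariant and harmonic, where $f_0$ is given by Hodge theory. With the obvious notation, $\alpha=\sum\alpha_i$.

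\begin{definition}
A smooth closed real $(1,1)$-form $\beta$ on $M$ is {\it dominated} if there is a weight $\psi$ on $E$ with $\ddb\psi\ge\pi^*\beta$.
\end{definition}

The dominated forms make up a convex cone, which contains $\alpha^-$ by \eqref{levi}. If $\beta$ is dominated and $\beta'\le\beta+\ddb u$ for a weight $u$ on $M$, then $\beta'$ is dominated as well. The aim of this section is the following.

\begin{proposition}\label{dominated}
If $\rho$ is reductive and normalized, then $\alpha$ is dominated.
\end{proposition}

Singularities cannot be avoided here. Indeed, if $f$ is holomorphic and nonconstant, the weight must be $-\infty$ along the compact section defined by $f$. They are provided by the next lemma, whose curvature computation is that of Griffiths for the last Hodge bundle.

\begin{lemma}\label{line}
Suppose that $\rho(\Gamma)\subset G$. Let $V$ be a finite dimensional complex representation of $G$ and $L$ a holomorphic line subbundle of the flat bundle $M\times_\rho V$. Then the curvature form $\beta$ of any Hermitian metric on $L$ is dominated.
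\end{lemma}

\begin{proof}
Projecting to a suitable irreducible summand $W$ of $V$, we obtain a holomorphic bundle map $L\to M\times_\rho W$ which is not identically zero.

For $w\in\Omega$ let $Z_w\in\sqrt{-1}\,\fk_w$ be the element which centralizes $\fk_w$ and acts on $\fm_w^\pm$ by $\pm1$. Let $W'_w\subset W$ be its eigenspace for the largest eigenvalue, and let $W''_w$ be the sum of the other eigenspaces. Since $W''_w$ is stable under $\fk_w^\C+\fm_w^-$, these spaces form a holomorphic subbundle of $\Omega\times W$. The quotient $Q$ is the homogeneous holomorphic bundle associated with the representation $W'_w$ of the isotropy group at $w$.

Fix $w$, and choose an inner product on $W$ for which $\fk_w$ is skew-adjoint and $\fm_w$ is self-adjoint. It induces a $G$-invariant metric on $Q$, whose curvature is $R(\eta,\bar\eta)=-[\eta,\bar\eta]$ for $\eta\in\fm_w^+$. For $e\in W'_w$ we have $\eta e=0$, and hence
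\[
\langle R(\eta,\bar\eta)e,e\rangle=-\langle\eta\bar\eta e,e\rangle=-|\bar\eta e|^2\le0.
\]
So $Q$ is Griffiths seminegative, and so is the bundle which it induces on $E$.

Composing with $W\to Q_w$, we obtain a holomorphic bundle map $\tau\colon\pi^*L\to Q$ over $E$. It is not identically zero, because $\bigcap_wW''_w$ is a proper submodule of $W$ and hence vanishes. Put $\psi=\log|\tau|^2$. For a local holomorphic frame $e$ of $L$ we have $\psi=\log|\tau(e)|^2-\log|e|^2$. The first term is psh by seminegativity, and $\ddb$ of the second is $\pi^*\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dominated}]
We first compare $\alpha^-$ with the factors. Let $\kappa$ be the multiple of the Killing form of $\fg$ which induces the Bergman metric. For $s\in\fm_w^\C$ we have
\[
|s^+|^2-|s^-|^2=\kappa([Z_w,s],\bar s)=\kappa(Z_w,[s,\bar s]).
\]
If $s=\sum s_i$ is tangent to $X_H$, then $[s,\bar s]=\sum_{i\ge1}[s_i,\bar s_i]$. The $i$-th term on the right hand side is thus given by an invariant 2-form on $X_i$. Let $I$ be the set of $i\ge1$ for which $X_i$ is Hermitian. For $i\notin I$ this form is zero. For $i\in I$ it is $c_i$ times the K\"ahler form of the induced metric on $X_i$, and $|c_i|\le1$ because $\big||s^+|^2-|s^-|^2\big|\le|s|^2$. Choose the invariant complex structure of $X_i$ so that $c_i\ge0$, and define $\alpha_i^\pm$ with respect to it. Then
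\[
2\alpha^-=\sum_{i\notin I}\alpha_i+\sum_{i\in I}\big((1-c_i)\alpha_i^++(1+c_i)\alpha_i^-\big).
\]
Hence $\alpha_i$ is dominated for $i\notin I$, including $i=0$, and $\alpha_i^-$ is dominated for $i\in I$. It remains to show that $\alpha_i$ is dominated for $i\in I$.

{\bf Case 1: $f_i$ is antiholomorphic.} Then $\alpha_i=\alpha_i^-$.

{\bf Case 2: $f_i$ is holomorphic.} The subspaces $\fm_p^-\subset\mathfrak h_i^\C$, $p\in X_i$, form a holomorphic subbundle of $X_i\times\mathfrak h_i^\C$, which the Killing form identifies with the holomorphic cotangent bundle. Hence the pull-back $f_i^*K_{X_i}$ of the canonical bundle is a holomorphic line subbundle of $M\times_\rho\bigwedge^{q}\fg^\C$, where $q=\dim_\C X_i$. Its curvature is a positive multiple of $\alpha_i$, and Lemma \ref{line} applies.

{\bf Case 3: $f_i$ is neither.} Apply Theorem \ref{shafarevich} to $\rho_i$, and let $\mu\colon M'\to M$ and $s'\colon M'\to S$ be the resulting maps. By Theorem \ref{factorization}, $r(\rho_i)=\dim S$. By Proposition \ref{minus} and \eqref{descent}, the form $\alpha_S^-$ is positive definite at some point. Theorem \ref{DP} gives $C>0$ and a weight $u$ on $S$ with $\alpha_S\le C\alpha_S^-+\ddb u$. Outside the center of $\mu$, the function $u'=u\circ s'\circ\mu^{-1}$ satisfies
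\[
\alpha_i\le C\alpha_i^-+\ddb u'.
\]
Psh functions extend across analytic sets of codimension at least two. So $u'$ extends to a weight on $M$ satisfying the same inequality, and $\alpha_i$ is dominated.
\end{proof}

\section{When $\rho$ is reductive}\label{reductive}

\begin{lemma}\label{integral}
If $\rho$ is reductive, every $F\in\cO(E)$ lifts to a first integral on $\widetilde M\times\Omega$. In particular, at most $r(\rho)+N$ holomorphic functions on $E$ have independent differentials.
\end{lemma}

\begin{proof}
We may assume that $r<n$. For $\chi\in C_c^\infty(\mathbb R)$ with $\chi\ge0$, consider the compactly supported form
\[
T=\chi(\varphi)\,\pi^*(\alpha^r\wedge\omega^{n-r-1})\wedge\omega_\Omega^N.
\]
Over $M^\circ$, the function $\varphi$ and the forms $\pi^*\alpha$ and $\omega_\Omega$ are locally pulled back from $Y\times\Omega$, which has dimension $r+N$. Hence $d\varphi\wedge\pi^*\alpha^r\wedge\omega_\Omega^N=0$, and $T$ is closed. By Stokes' theorem,
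\[
0=\int_E\ddb|F|^2\wedge T=\int_E\sqrt{-1}\,dF\wedge d\overline F\wedge T.
\]
Over $M^\circ$ the last integrand is a positive volume form times $\chi(\varphi)$ times the squared norm of the derivative of $F(\cdot,w)$ along $\cF$. As $\chi$ is arbitrary, this derivative vanishes.
\end{proof}

\begin{proposition}\label{interpolation}
Suppose that $\rho$ is reductive and normalized and that $r(\rho)=n$. Then there is an analytic set $A\subsetneq E$ such that, on every subset $\{p_j\}\subset E\setminus A$ without accumulation points in $E$, arbitrary 1-jets can be interpolated by a holomorphic function on $E$.
\end{proposition}

\begin{proof}
The form $\alpha$ is positive definite at some point. By Theorem \ref{DP} and Proposition \ref{dominated}, $\omega$ is dominated, and so is $\omega+2\alpha$. Adding $2\varphi$ to a corresponding weight and using \eqref{levi}, we obtain a weight $\Psi$ with
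\[
\ddb\Psi\ge\omega_E\quad\text{on all of }E.
\]
Let $A$ be a proper analytic set outside which $\Psi$ is smooth. Choose $C>0$ with $C\omega_E+\Ric(\omega_E)\ge\omega_E$.

Take a locally finite family of disjoint closed coordinate balls $B_j\subset E\setminus A$ centered at the $p_j$. Let $\lambda_j$ be a function supported in $B_j$, smooth outside $p_j$, and equal to $(\dim E+1)\log|z-p_j|^2$ near $p_j$. For a smooth convex increasing function $\chi$, the function $\chi(\varphi+e^\Psi)$ is psh on $E$, and on $B_j$ it is smooth and satisfies
\[
\ddb\chi(\varphi+e^\Psi)\ge\chi'\big(\min\nolimits_{B_j}\varphi\big)\,e^\Psi\omega_E.
\]
Since $\min_{B_j}\varphi\to\infty$, we can choose $\chi$ so that the right hand side is at least $-\ddb\lambda_j$ for every $j$. Then
\[
\Phi=C\Psi+\chi(\varphi+e^\Psi)+\sum_j\lambda_j
\]
satisfies the assumption of Theorem \ref{nadel}. Hence $\cO(E)\to H^0(E,\cO/\mathcal I(\Phi))$ is onto. Near $p_j$ the sheaf $\mathcal I(\Phi)$ is the square of the ideal of $p_j$, and the proposition follows.
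\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $q\colon Y'\to Y$ be a proper surjective holomorphic map of connected manifolds. Generic holomorphic convexity passes from $Y$ to $Y'$ by pull-back, and so does the existence of a given number of independent functions. Both properties also pass from $Y'$ to $Y$, with $A$ replaced by $q(A)$, if $q$ is a modification or a finite unramified cover. In the first case holomorphic functions descend. In the second case one takes a function tending to infinity on the full preimage of the sequence and forms the product of its values on the fibers of $q$. For independence one uses all the elementary symmetric functions of these values, over which the original functions are algebraic. We may therefore assume that $\rho$ is normalized.

{\bf (3) implies (1) and (2).} Take $M'$, $S$ and $\rho_S$ as in Theorem \ref{shafarevich}. Then $r(\rho_S)=\dim S$, so by Proposition \ref{interpolation} the bundle $S\times_{\rho_S}\Omega$ satisfies (1) and (2). The bundle $M'\times_\rho\Omega$ maps properly onto it and is a modification of $E$.

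{\bf (2) implies (3).} This follows from Lemma \ref{integral}.

{\bf (1) implies (3).} Let $\psi$ be a weight with $\ddb\psi\ge\pi^*\alpha$, given by Proposition \ref{dominated}. Choose a point $p=[x,w]\notin A$ near which $\psi$ is smooth, such that $\pi(p)\in M^\circ$ is very general and $w$ has trivial stabilizer in the countable group $\rho(\Gamma)$. By Lemma \ref{integral} the analytic set
\[
\{p'\in E:F(p')=F(p)\text{ for all }F\in\cO(E)\}
\]
has an irreducible component $Z\ni p$ of dimension at least $n-r$. Since $Z\setminus A$ is dense in $Z$, condition (1) shows that $Z$ is compact.

The psh functions $\psi$ and $\varphi$ are therefore finite constants on $Z$. Hence $\pi^*\alpha$ vanishes on $Z$, and by \eqref{levi} so does $\omega_\Omega$. Thus the fiber coordinate is locally constant on the normalization $Z'$ of $Z$. It follows that $\dim\pi(Z)=\dim Z$, and that $\rho(\pi_1(Z'))$ fixes $w$ and so is trivial. By Theorem \ref{shafarevich}, $n-r\le n-d(\rho)$.
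\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $r(\rho)=d(\rho)$, then $E$ is generically holomorphically convex by Theorem \ref{main1}. We may pass to a finite cover and assume that $\rho(\Gamma)\subset G$. If $r(\rho)<d(\rho)$, then Theorem \ref{factorization} shows that $f$ is a map as in the statement, that $d(\rho)>N$, and that $\rho(\Gamma)$ is dense. Conversely, a map as in the statement is harmonic, so its existence gives $r(\rho)=N$. It remains to prove that $\cO(E)=\C$ when $r(\rho)<d(\rho)$.

In this case $f$ is a submersion on $\widetilde M^\circ$, and $\cF$ is the foliation by its fibers. Let $F\in\cO(E)$, regarded as a first integral. For $a\in\fg$ choose local vector fields $v_a$ with $df(v_a)=a_\Omega\circ f$, and put
\[
D_aF=dF(v_a,a_\Omega).
\]
This does not depend on the choice of $v_a$, and it is a real analytic function on the connected manifold $\widetilde M^\circ\times\Omega$, constant along the leaves. The subspace $\{a\in\fg:D_aF\equiv0\}$ is $\Ad\rho(\Gamma)$-invariant, and it is nonzero by Proposition \ref{recurrence}. Hence it is all of $\fg$.

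Fix $x\in\widetilde M^\circ$ and let $a$ generate the center of $\fk_{f(x)}$. We may take $v_a(x)=0$, so $F(x,\cdot)$ is invariant under the circle group $\exp(\mathbb Ra)$. In the Harish-Chandra realization centered at $f(x)$ this group acts by $w\mapsto e^{\sqrt{-1}t}w$. Hence $F(x,\cdot)$ is constant. By continuity $F$ is constant on every fiber of $\pi$, and since $M$ is compact, $F$ is constant.
\end{proof}

\begin{corollary}\label{discrete}
If $\rho(\Gamma)$ is discrete and has semisimple Zariski closure, then $E$ is generically holomorphically convex.
\end{corollary}

\begin{proof}
We may assume that $\rho$ is normalized and nontrivial. Then $X_0$ is a point and $H$ acts on $X_H$ with compact kernel. So $\rho(\Gamma)$ acts faithfully on $X_H$ as a discrete Zariski dense group. Proposition \ref{recurrence} gives $r(\rho)=d(\rho)$ (cf. \cite{Mok92}), and Theorem \ref{main1} applies.
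\end{proof}

\section{Ball bundles and bundles over compact quotients of BSDs}

\subsection{Holomorphic convexity of ball bundles}
We use the following result of Campana, Claudon and Eyssidieux \cite[Th\'eor\`eme 1]{CCE}. If a linear representation $\rho$ of $\Gamma$ has semisimple Zariski closure and torsion free image, then there is a holomorphic map $s\colon M\to S$ with connected fibers onto a normal projective variety, such that a connected compact complex space $Z$ mapping to $M$ is contracted by $s$ if and only if $\rho(\pi_1(Z))$ is finite.

\begin{proof}[Proof of Theorem \ref{ball}]
Each $\rho_Z$ is reductive, since the pull-back of $f$ is pluriharmonic. If $E$ is holomorphically convex, then so is its pull-back to a desingularization of $Z$, and Theorem \ref{main1} gives $r(\rho_Z)=d(\rho_Z)$.

For the converse we may assume that $\rho(\Gamma)$ is torsion free. Take $s\colon M\to S$ as above. The monodromy is trivial on each fiber of $s$, and hence on a neighborhood of it. So $E$ is the pull-back of a flat bundle $E_S$ over $S$, and $E\to E_S$ is proper. By Narasimhan's theorem \cite{Na}, it is enough to find an exhaustion function on $E_S$ which is strictly psh outside a compact set.

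{\bf Case 1: $f$ is neither holomorphic nor antiholomorphic.} For the ball, an abelian subspace of $\fm^\C$ of dimension at least two lies in $\fm^+$ or in $\fm^-$ (\cite{Siu,CT}). Hence $r(\rho)=1$, and by Theorem \ref{factorization} $S$ is a smooth curve. The form $\alpha_S^-$ has positive integral, so $\alpha_S^-+\ddb u>0$ for a smooth function $u$ on $S$. By Lemma \ref{exhaustion}, $\varphi+u$ is strictly psh on $E_S$ (cf. \cite{Ta}). No assumption on subvarieties was used in this case.

{\bf Case 2: $f$ is holomorphic or antiholomorphic.} Then $f$ is constant on the fibers of $s$ and descends to a section $f_S$ of $E_S$ of the same type. Let $L$ be the line bundle on $S$ obtained by pulling back $K_{\B^N}$ by $f_S$ or by $\overline{f_S}$, whichever is holomorphic. It has a semipositive metric with local weights $-(N+1)\log(1-|f_S|^2)$.

Let $W\subset S$ be an irreducible subvariety, and let $Z$ be a component of $s^{-1}(W)$ which maps onto $W$. Then $r(\rho_Z)=d(\rho_Z)=\dim W$. So $f_S|_W$ is generically an immersion, and $L^{\dim W}\cdot W>0$. By the Nakai--Moishezon criterion $L$ is ample. Hence there is a smooth function $u$ on $S$ such that the local functions $u-\log(1-|f_S|^2)$ are strictly psh.

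Consider the invariant function used in \cite{DO,Seo},
\[
\Lambda(z,w)=\log\frac{|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)}.
\]
If $f_S$ is antiholomorphic, then $\log|1-\langle f_S,w\rangle|^2$ is pluriharmonic, and $\Lambda(f_S,w)+u$ is a strictly psh exhaustion function, as in \cite{Ta}.

Suppose that $f_S$ is holomorphic. The Levi form of $\Lambda$ at $(0,w)$ is at least $|\xi-\eta|^2+|w|^2|\eta|^2$, so $\Lambda$ is strictly psh off the diagonal. Its level sets are orbits of $\Aut(\B^N)$. Hence, for a sufficiently rapidly increasing convex function $\chi$, the function
\[
\chi(\Lambda(z,w))+\log(1-|z|^2)+\log(1-|w|^2)
\]
is psh on $\{\Lambda>1\}$. Then $\chi(\Lambda(f_S,w))+u$ is an exhaustion function which is strictly psh outside a compact set.

Finally let $N=1$. Then $r(\rho)=1$ by \eqref{sampson}. If $d(\rho)=1$, then $S$ is a curve. In Case 2 the bundle $L$ has positive degree because $f$ is not constant, so in both cases the argument above shows that $E$ is holomorphically convex. If $d(\rho)>1$, then $\cO(E)=\C$ by Theorems \ref{main1} and \ref{main2}.
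\end{proof}

\subsection{The diagonal quotient}
Let $\Gamma\subset G$ be a torsion free cocompact lattice. The quotient $(\Omega\times\Omega)/\Gamma$ by the diagonal action is an $\Omega$-bundle over $\Gamma\backslash\Omega$, which Seo \cite{Seo} showed to be hyperconvex. The second part of the next proof follows Mok's use of ergodicity in \cite{Mok89}.

\begin{proposition}\label{diagonal}
Let $\Omega$ be irreducible. Then $(\Omega\times\Omega)/\Gamma$ is generically holomorphically convex. It is holomorphically convex if and only if $\Omega$ has rank one.
\end{proposition}

\begin{proof}
Here $f$ is the identity, so $r(\rho_Z)=d(\rho_Z)=\dim Z$ for every $Z$. The first assertion follows from Theorem \ref{main1}, and the case of rank one from Theorem \ref{ball}.

Suppose that the rank is at least two. By the polydisc theorem there is a totally geodesic bidisc $\Delta\times\Delta\subset\Omega$, equivariant for a homomorphism $SU(1,1)\times SU(1,1)\to G$. For a holomorphic function $F$ on the quotient and $t\in\Delta$, define a smooth function on the compact manifold $\Gamma\backslash G$ by
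\[
F_t(g)=F\big(g\cdot(0,0),\,g\cdot(t,0)\big).
\]
For $h$ in the second copy of $SU(1,1)$, $F_t(gh)$ is a holomorphic function of $h(0)\in\Delta$. Let $a_1,a_2$ be the left invariant vector fields given by an orthonormal basis of the noncompact part of this copy. Then
\[
(a_1^2+a_2^2)|F_t|^2=2|a_1F_t|^2+2|a_2F_t|^2.
\]
The left hand side has integral zero over $\Gamma\backslash G$, so $F_t$ is invariant under the second copy of $SU(1,1)$. By Moore's ergodicity theorem \cite{Moo}, $F_t$ is a constant $c(t)$. The function $c$ is holomorphic, and the rotations in the first copy show that it depends only on $|t|$. Hence $c$ is constant. Thus every $F$ is constant on the disc $\{(0,0)\}\times(\Delta\times\{0\})$, which is a closed noncompact subset of a fiber.
\end{proof}

\end{document}
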